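\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\thispagestyle{empty}
\begin{center}
{\LARGE\bf Nonsingular global monopoles in dilatonic Einstein-Cartan gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}
\begin{abstract}
Global monopoles with a massless dilaton are studied in Einstein-Cartan gravity without linearization, the torsion being fixed by its own field equation. The monopole Lagrangian couples through $e^{2a\phi}$, with $a>-1$ or $a<-2$. We prove that smooth, static, geodesically complete monopoles without horizons exist, whereas none exist if the torsion is set to zero. They exist for every central gravitational strength if and only if $(a+2)^2\ge2$, and for strengths up to one in all cases. The solid deficit angle is screened and falls off as $1/[(a+1)^2\ln r]$, whatever the symmetry-breaking scale. For $a>-1$ the field is repulsive at every radius.
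\end{abstract}
\vspace{1cm}
\begin{center}
{\large PACS numbers: 04.20.-q, 04.50.-h, 11.27.+d}
\end{center}
\newpage

Garcia de Andrade \cite{1} has constructed a linearized global monopole coupled to a massless dilaton in Einstein-Cartan gravity. He prescribed a torsion whose square falls off as $r^{-2}$ and found a repulsive field. He also noted that the approximation fails beyond a finite radius, so that a nonlinear solution is needed. Before that, Dando and Gregory \cite{2} had shown that without torsion the linearized monopole (see also \cite{3}) cannot be completed to an asymptotically locally flat spacetime, except for one value of the coupling. The later Brans-Dicke treatment \cite{4} rests on assumed asymptotic expansions and numerical integration. In general relativity the monopole has a constant solid deficit angle $8\pi G\eta^2$ \cite{5} and a repulsive core \cite{6}. It develops a horizon when $8\pi G\eta^2>1$, and static solutions cease at $8\pi G\eta^2=3$ \cite{7,8}.

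In this Letter we keep the action of \cite{1}, let the torsion obey its own field equation, and make no approximation. We prove that torsion removes the obstruction of Dando and Gregory, and we find the sharp condition under which it also removes the upper limit on the strength of the monopole.

The matter is the Barriola-Vilenkin triplet \cite{5},
\begin{equation}
{\cal L}=\tfrac12\nabla_b\psi^i\nabla^b\psi^i-\tfrac{\lambda}{4}(\psi^i\psi^i-\eta^2)^2 ,
\end{equation}
and the action in the string metric $\hat g$ is
\begin{equation}
I=\int d^4x\sqrt{-\hat g}\,\Big[e^{-2\phi}\big(-R(\Gamma)+4\omega(\nabla\phi)^2\big)+e^{2a\phi}{\cal L}\Big].
\end{equation}
Here $\Gamma$ is an independent connection compatible with $\hat g$. The model of \cite{1,2} has $\omega=-1$, but a general $\omega$ causes no extra work.

The torsion is eliminated as in Dereli and Tucker \cite{9}. Put $g=e^{-2\phi}\hat g$ and $\Gamma^d_{bc}=\tilde\Gamma^d_{bc}+\delta^d_c\,\partial_b\phi$, where $b$ is the derivative index. Then $\tilde\Gamma$ is compatible with $g$ and has the same curvature as $\Gamma$, so
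\begin{equation}\label{act}
I=\int d^4x\sqrt{-g}\,\Big[-R(\tilde\Gamma)+\sigma(\nabla\phi)^2+e^{2(a+2)\phi}{\cal L}(\psi,e^{2\phi}g)\Big],\qquad \sigma=4\omega .
\end{equation}
The matter has no spin, so Cartan's equation makes $\tilde\Gamma$ the Levi-Civita connection of $g$. The torsion of $\Gamma$ is therefore $\delta^d_c\partial_b\phi-\delta^d_b\partial_c\phi$. It differs from the torsion prescribed in \cite{1}, which diverges at the centre. If the torsion is instead set to zero from the start, (\ref{act}) holds with $\sigma=4\omega+6$. Thus for $\omega=-1$ torsion changes $\sigma$ from $2$ to $-4$.

We take $\psi^i=\eta f(\rho)e^i$, with $e^i$ the unit radial vector, and write $g$ as in \cite{8},
\begin{equation}
ds^2=A(\rho)\,dt^2-\frac{d\rho^2}{A(\rho)}-r^2(\rho)\,d\Omega^2 .
\end{equation}
The centre is at $\rho=0$, where $A=1$. A prime means $d/d\rho$, and integrals without limits run from $0$ to $\rho$. Define
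\begin{gather*}
P=\tfrac12\eta^2e^{2(a+1)\phi},\qquad N=\lambda\eta^2e^{2\phi}P/A,\qquad D=Ar^2,\qquad J=-r^2A',\\
\Pi=DPf',\qquad S=\int(\Pi f'+2Pf^2),\\
\mu=-\frac{(a+1)^2}{\sigma},\qquad \nu=-\frac{(a+1)(a+2)}{\sigma},\qquad p=\frac{2\nu^2}{\mu}=-\frac{2(a+2)^2}{\sigma}.
\end{gather*}
The function $P$ is the local value of $8\pi G\eta^2$, and we call $\epsilon=P(0)$ the central strength. The dilaton equation is $\sigma(D\phi')'=(a+1)S'+(a+2)J'$. Integrating it from the centre, we can write the field equations as
\begin{align}
J'&=\tfrac12DN(1-f^2)^2,\label{J}\\
D''&=2-2Pf^2-2J',\label{D}\\
\Pi'&=2Pf-DNf(1-f^2),\label{Pi}\\
DP'&=-2qP,\qquad q=\mu S+\nu J,\label{P}\\
DN'&=-[2\nu S+(p-1)J]\,N .\label{N}
\end{align}
The first two are Einstein equations, the third is the Higgs equation, and the last follows from the definition of $N$. The remaining Einstein equation is
\begin{equation}\label{con}
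\tfrac14D'^2+\tfrac12\mu S^2+\nu SJ+\tfrac14(p-1)J^2-\frac{\Pi^2}{2P}=D\big(1-Pf^2-\tfrac12J'\big).
\end{equation}
It holds at a regular centre, and differentiation shows that (\ref{J})--(\ref{N}) preserve it. The metric is recovered from $(\ln A)'=-J/D$ and $r^2=D/A$.

By a \emph{monopole} we mean a solution with a smooth centre such that $A>0$, $r>0$ and $0<f<1$ for all $0<\rho<\infty$, and $f\to1$ at infinity. Since $\rho$ is an affine parameter on radial null geodesics of $g$, this asks that the static region extend to infinite affine distance. No asymptotic form of the metric is assumed.

\medskip
\noindent{\bf Theorem.} \emph{Let $(a+1)(a+2)>0$.}
\begin{enumerate}
\item[(i)] \emph{If $\sigma>0$, there is no monopole.}
\item[(ii)] \emph{If $\sigma<0$, there is a monopole for every $0<\epsilon\le1$. If also $p\ge1$, there is one for every $\epsilon>0$.}
\item[(iii)] \emph{If $\sigma<0$ and $p<1$, there is no monopole for sufficiently large $\epsilon$.}
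\item[(iv)] \emph{Every monopole is complete for the geodesics of $g$ and $\hat g$ and for the autoparallels of $\Gamma$. The function $A$ decreases to a positive limit, and the solid deficit angle of $g$ obeys}
\begin{equation}\label{def}
1-Ar'^2\sim P\sim\frac1{4\mu\ln r}\qquad(r\to\infty).
\end{equation}
\end{enumerate}

For $\omega=-1$ the torsion-free theory falls under (i). The Einstein-Cartan theory has $4\mu=(a+1)^2$ and $p=(a+2)^2/2$. In the range considered, all strengths therefore occur exactly when $a\ge\sqrt2-2$ or $a\le-2-\sqrt2$. This includes the uncoupled string-frame Lagrangian, $a=0$.

Below, $c$ and $C$ denote positive constants. For either sign of $\sigma$, equation (\ref{D}) gives $D''\le2$, hence $D\le\rho^2$.

Part (i) is the feedback mechanism of \cite{2}, freed from assumptions on the metric at infinity. For $\sigma>0$ we have $\mu,\nu<0$, so $P$ increases. For a monopole it follows that $S\ge c\rho$ at large $\rho$, and (\ref{P}) gives $(\ln P)'\ge c/\rho$. Then $P\to\infty$ and $D''\to-\infty$, which contradicts $D>0$.

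From now on $\sigma<0$, so $\mu,\nu>0$. The functions $S$, $J$ and $q$ are then nondecreasing, and $P$ is nonincreasing.

We first solve the equations near the centre. Put $k=f'(0)$, $n=N(0)$, $f=kh$ and $P=\epsilon K$. The equations for $h,K,D,J,S,N$ contain $k$ and $\epsilon$ only through $k^2$, $\epsilon k^2$ and $1/\epsilon$, and they are polynomial in these. With $x=\rho^2$, the vector
\[
X=(K,\;N,\;h/\rho,\;h',\;D/\rho^2,\;D'/\rho,\;J/\rho^3,\;S/\rho^3)
\]
obeys a Briot-Bouquet system $2x\,dX/dx=F(x,X)$, with $F$ analytic. Its central value is $X_0=(1,n,1,1,1,2,n/6,\epsilon k^2)$. The Jacobian of $F$ there is block triangular, with eigenvalues $0,0,0,-1,-2,-3,-3,-3$.

Write the system for $Y=X-X_0$ as $x\,dY/dx=\Lambda Y+G(x,Y)$, where $G=O(|x|+|Y|^2)$. Since the eigenvalues of $\Lambda$ are nonpositive, the map
\[
Y\mapsto\int_0^1s^{-\Lambda}G(sx,Y(sx))\,\frac{ds}{s}
\]
is a contraction on functions with $|Y|\le C|x|$, for small $|x|$. This gives a unique regular solution, analytic in $\rho^2$ and in the parameters. The fields are thus smooth in Cartesian coordinates. The limiting values $k=0$, $n=0$ and $1/\epsilon=0$ are allowed. A change of length unit replaces $(k,n)$ by $(\ell k,\ell^2n)$, so any $n>0$ can be scaled to its physical value.

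Let $(0,\rho_0)$ be the maximal interval on which the solution exists with $D,K>0$. We call the solution \emph{confined} if $h>0$ and $f<1$ on all of it. We also use the harmonic coordinate $u$, defined by $du=d\rho/D$, and denote $d/du$ by a subscript. From (\ref{N}) and $D'\le2\rho-2J$ we get
\begin{equation}\label{L}
(D^2N)_u\le4\rho\,D^2N .
\end{equation}
Multiplying (\ref{Pi}) by $f$ and integrating gives
\begin{equation}\label{S}
S=\Pi f+\int DNf^2(1-f^2).
\end{equation}
For a confined solution define
\[
B=DP(1-f^2)\frac{h'}{h},\qquad E=\int DP(1+f^2)\Big(\frac{h'}{h}\Big)^2 .
\]
Equations (\ref{J}) and (\ref{Pi}) give $B'=2P(1-f^2)-2J'-E'$, and $B(0)=0$. Together with (\ref{D}) this yields
\begin{gather}
B+E+2J=2\int P(1-f^2),\label{B1}\\
D'=B+E+2\int(1-P).\label{B2}
\end{gather}
Note also that $E'\ge B^2/(DP)$ and $E'\ge\Pi f'$.

\medskip
\noindent{\bf Lemma 1.} \emph{Let $|f|\le1$ and $\rho_0<\infty$. Suppose that $\epsilon$ is finite or that $S$ is bounded. Then $u\to\infty$, $D\to0$ and $\lim D'\le0$ as $\rho\to\rho_0$.}

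\smallskip
\noindent\emph{Proof.} Suppose that $u$ stays bounded. By (\ref{L}), $D^2N$ is bounded, and hence so is $J$. If $\epsilon$ is finite, (\ref{Pi}) and (\ref{S}) show that $\Pi$ and $S$ are bounded. In either case $q$ and $D'$ are bounded. Then $\ln D$, $\ln K$ and (if $n>0$) $\ln N$ have bounded $u$-derivatives, and $h$ solves a linear equation with bounded coefficients. The solution extends past $\rho_0$, a contradiction.

So $u\to\infty$. Since $D-\rho^2$ is concave, $D$ and $D'$ have limits, the latter possibly $-\infty$. The divergence of $u$ forces $D\to0$, and then $\lim D'\le0$. \hfill$\square$

\medskip
\noindent{\bf Lemma 2.} \emph{Let $n>0$ and let $\epsilon$ be finite. If $\epsilon\le1$ or $p\ge1$, a confined solution has $\rho_0=\infty$.}

\smallskip
\noindent\emph{Proof.} Suppose $\rho_0<\infty$ and apply Lemma 1. If $\epsilon\le1$, then (\ref{B2}) gives $-B\ge E-D'\ge E/2$ near $\rho_0$. Hence $E_u\ge B^2/P\ge E^2/(4\epsilon)$, and $E$ diverges at finite $u$, which is impossible.

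If $p\ge1$, then (\ref{con}) gives
\[
\frac{\Pi^2}{2P}\ge\tfrac12\mu S^2+\tfrac14(p-1)J^2-D .
\]
For $k>0$ the right side is bounded away from zero near $\rho_0$. Then $f_u=\Pi/P$ has a fixed sign and $|f_u|\ge c$, so $f$ is unbounded. For $k=0$ and $p>1$ the left side vanishes, while the right side becomes positive.

There remains $k=0$, $p=1$. Here $N=n$ and $D=(4/n)\sin^2(\sqrt n\rho/2)$. Thus $D$ is of order $u^{-2}$, $q$ has a finite positive limit, and $P$ decays exponentially in $u$. In particular $D^2N/P\to\infty$. For large $u$ the ratio $z=h_u/h$ then satisfies
\[
z_u=-z^2+2qz+2D-D^2N/P\le-\tfrac12z^2-1 .
\]
It diverges at finite $u$, contradicting $h>0$. \hfill$\square$

\medskip
\noindent{\bf Lemma 3.} \emph{Let $n>0$ and let $\epsilon$ be finite. A confined solution with $\rho_0=\infty$ is a monopole; in particular $k>0$. Moreover $A$ decreases to a positive limit, and (\ref{def}) holds.}

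\smallskip
\noindent\emph{Proof.} Fix $\rho_1>0$ and put $y=-B/(\rho P(\rho_1))$. By (\ref{B1}), $-B'\ge B^2/(DP)-2P$. Since $D\le\rho^2$ and $P$ is nonincreasing,
\[
\rho y'\ge(y-2)(y+1)\qquad(\rho\ge\rho_1).
\]
If $y(\rho_1)>2$, then $y$ diverges at finite $\rho$. Hence $-B\le2\rho P$ everywhere. Using (\ref{B1}) and $S\le E+2\int Pf^2$, we obtain
\begin{equation}\label{key}
S+2J\le2\int P+2\rho P\le4\int P .
\end{equation}

Next, $S+J=o(\rho)$. If $P\to0$, this follows from (\ref{key}). Otherwise (\ref{P}) shows that $q/D$, and hence $q/\rho^2$, is integrable at infinity. As $q$ is nondecreasing, $q=o(\rho)$, which again gives the claim. It follows that
\[
D'\sim2\rho,\qquad D\sim\rho^2,\qquad \rho P'/P\to0,\qquad \rho N'/N\to0 .
\]
So $P$ and $N$ are both $\rho^{o(1)}$, $P(2\rho)\sim P(\rho)$, and $\int P\sim\rho P$.

Put $w=1-f^2$. The bound (\ref{key}) now gives
\[
\int_\rho^{2\rho}w^2\le\rho^{-1+o(1)},\qquad\int_\rho^{2\rho}f'^2\le C/\rho .
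\]
On $[\rho,2\rho]$, the function $w^2$ is at most its mean plus $2\int_\rho^{2\rho}|ww'|$. By the Cauchy-Schwarz inequality this is at most $\rho^{-1+o(1)}$. Thus $f\to1$, and $k>0$.

To get a rate, put $v=1-f$. For large $\rho$, equation (\ref{Pi}) gives $(DPv')'\ge DNv-2P$. The function $\bar v=C\rho^{-7/4}$ satisfies the opposite strict inequality for $\rho\ge\rho_2$, with $\rho_2$ independent of $C\ge1$. Indeed $DN\bar v=C\rho^{1/4+o(1)}$ dominates the other two terms. Choose $C$ so that $v\le\bar v$ at $\rho_2$. The difference $v-\bar v$ tends to zero and cannot have a positive interior maximum, so $v=O(\rho^{-7/4})$.

Consequently $J'=O(\rho^{-3/2+o(1)})$. So $J$ is bounded, and $A$ decreases to a positive limit. Also $\Pi'=O(\rho^{1/4+o(1)})$, so $\int\Pi f'=-\Pi v+\int\Pi'v$ is bounded. Hence
\[
S=2\int P+O(1),\qquad q\sim2\mu\rho P,\qquad (1/P)'=\frac{2q}{DP}\sim\frac{4\mu}{\rho}.
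\]
This gives $P\sim1/(4\mu\ln\rho)$, and $\ln r\sim\ln\rho$. Finally, (\ref{D}) yields $D'+J=2\rho(1-P+o(P))$ and $D=\rho^2(1-P+o(P))$. Since $Ar'^2=(D'+J)^2/(4D)$, we obtain (\ref{def}). \hfill$\square$

\medskip
We now prove (ii) by shooting. Fix $\epsilon$, with $\epsilon\le1$ or $p\ge1$, and take $(k,n)=(\theta,1-\theta)$ for $0\le\theta\le1$. Let $O$ be the set of $\theta$ for which $f$ reaches $1$ while $h>0$. Let $U$ be the set for which $h$ returns to zero while $f<1$. These sets are disjoint.

Both crossings are transversal. The zeros of $h$ are simple, because $h$ solves a linear homogeneous equation. At a point with $f=1$ and $f'=0$, equation (\ref{Pi}) gives $f''>0$, so such a point cannot be reached from below. Thus $O$ and $U$ are open in $[0,1]$, and every other $\theta$ gives a confined solution.

At $\theta=0$ we have $f\equiv0$. By Lemmas 2 and 3 this solution is not confined, so $0\in U$.

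At $\theta=1$ we have $N=0$ and $\Pi'=2Pf$, so $f$ increases. Suppose that this solution were confined. Away from the centre $f_u=\Pi/P\ge c$, so $u$ is bounded above, and Lemma 1 gives $\rho_0=\infty$. But $\Pi\ge2P\int f$ and $D\le\rho^2$ imply $f'\ge c/\rho$ at large $\rho$, so $f$ is unbounded. Hence $1\in O$.

Since $[0,1]$ is connected, some $\theta\in(0,1)$ gives a confined solution. By Lemmas 2 and 3 it is a monopole. This proves (ii).

To prove (iii), put $\chi=\sqrt\epsilon f$ and $\xi=\Pi/\sqrt\epsilon$. Then
\begin{equation}\label{sc}
\chi_u=\frac{\xi}{K},\qquad \xi_u=2DK\chi-\frac{D^2Nf(1-f^2)}{\sqrt\epsilon},\qquad q_u\ge\frac{\mu\xi^2}{K}.
\end{equation}
We need one further estimate. Suppose that $\xi\ge\xi_1>0$ on a $u$-interval of length $\tau$, which starts where $K=K_1$. The function $y=\frac12\ln(K_1/K)$ has $y_u=q\ge0$ and $y_{uu}\ge b^2e^{2y}$, where $b^2=\mu\xi_1^2/K_1$. So $y_u^2\ge b^2(e^{2y}-1)$. Since $\int_0^\infty(e^{2y}-1)^{-1/2}dy=\pi/2<2$, we get
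\begin{equation}\label{tau}
\tau\le\frac{2}{\xi_1}\sqrt{\frac{K_1}{\mu}} .
\end{equation}

Let $p<1$, and suppose that there is a sequence of monopoles with $\epsilon\to\infty$. Choose the length unit for each so that $\chi'(0)+n=1$. Along a subsequence $\chi'(0)\to\theta\in[0,1]$. The monopoles then converge, on compact subsets of $[0,\rho_0)$, to the solution with $1/\epsilon=0$, $\chi'(0)=\theta$ and $n=1-\theta$. In this limit $f=0$, $Pf^2$ becomes $K\chi^2$, and
\[
\xi'=2K\chi,\qquad S=\xi\chi .
\]
We show that no value of $\theta$ is possible.

Suppose first that $\theta>0$. In the limit solution $\chi$ and $\xi$ are positive and increasing. Fix $\rho_1<\rho_0$. Because $\rho_u=D\le\rho^2$, each monopole continues beyond $\rho_1$ for a $u$-interval of length $1/(2\rho_1)$, on which $\rho\le2\rho_1$. There $D^2N$ is uniformly bounded by (\ref{L}), so by (\ref{sc}) the function $\xi$ drops by at most $O(\epsilon^{-1/2})$. For large $\epsilon$ we may therefore apply (\ref{tau}) with $\xi_1$ equal to half the limiting value of $\xi(\rho_1)$. It follows that the limit solution satisfies
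\begin{equation}\label{xi}
\xi\le8\rho\sqrt{K/\mu}\qquad(0<\rho<\rho_0).
\end{equation}

Estimate (\ref{tau}) also applies to the limit solution itself, and shows that $u$ is bounded above. If $\rho_0$ were finite, (\ref{xi}) would bound $\xi/\sqrt K$. It would also bound $\sqrt K\chi$, because $(\sqrt K\chi)_u\le\xi/\sqrt K$. Then $S=\xi\chi$ would be bounded, contrary to Lemma 1. So $\rho_0=\infty$.

Now $\xi\ge2K\int\chi$ gives $\rho^2\chi'\ge2\int\chi$. Hence $\rho^2\chi-2\rho\int\chi$ is nondecreasing, and so nonnegative. This makes $\rho^{-2}\int\chi$ nondecreasing, with initial value $\theta/2$, and therefore $\chi\ge\theta\rho$. Combining this with (\ref{xi}),
\[
\xi'=2K\chi\ge\frac{\mu\theta}{32}\,\frac{\xi^2}{\rho}.
\]
So $\xi$ diverges at finite $\rho$, a contradiction.

Suppose next that $\theta=0$. For a monopole $0<D(\rho+s)\le D(\rho)+sD'(\rho)+s^2$ for all $s>0$. Hence $D'\ge-2\sqrt D$, and this inequality passes to the limit. The limit solution has $S=0$. Since $p<1$, it also has $N\ge1$, and
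\[
D''=2-DN,\qquad D'^2=(1-p)J^2+D(4-DN).
\]
Fix $\rho_1<\rho_0$ and put $c_1=\sqrt{1-p}\,J(\rho_1)>0$. For $\rho\ge\rho_1$, the inequality $|D'|<c_1$ implies $DN>4$, and hence $D''<-2$.

If $\rho_0=\infty$, then $D'$ cannot remain at or above $c_1$, because $D''\le2-D$. Once below $c_1$, it falls to $-c_1$ and cannot rise above that value. Then $D$ reaches zero, a contradiction. If $\rho_0<\infty$, Lemma 1 and $D'\ge-2\sqrt D$ give $D\to0$ and $D'\to0$. Then $D''<-2$ near $\rho_0$, so $D'>0$ there. This is impossible for a positive function tending to zero, and (iii) is proved.

We turn to the geodesics. Lemma 3 applies to every monopole, so only the completeness statement in (iv) remains. By that lemma $A$ lies between positive constants, and $e^{\pm\phi}$ grow at most like a power of $\ln\rho$. Along a geodesic with conserved energy ${\cal E}$, normalized to have squared velocity $0$ or $\pm1$,
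\[
\dot\rho^2\le{\cal E}^2+A\quad\mbox{for }g,\qquad e^{4\phi}\dot\rho^2\le{\cal E}^2+e^{2\phi}A\quad\mbox{for }\hat g .
\]
In both cases $\rho$ stays bounded on finite parameter intervals. Energy conservation and the normalization then bound the whole velocity, so the geodesic extends. The autoparallels of $\Gamma$ are the geodesics of $g$, with the affine parameter $s$ replaced by $\int e^\phi ds$. This integral diverges in both directions, because $\rho\le C(1+|s|)$. The proof of the theorem is complete.

The same formulas decide the question of repulsion raised in \cite{1}. A particle released from rest moves towards smaller values of the lapse. For autoparallels the relevant lapse is $\sqrt A$, which decreases at every radius, so they are always repelled. For geodesics of the string metric it is $e^\phi\sqrt A$, and
\begin{equation}
\big(\ln e^\phi\sqrt A\big)'=-\frac1D\Big(\frac{q}{a+1}+\frac J2\Big)\sim-\frac1{2(a+1)\,\rho\ln\rho}.
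\end{equation}
For $a>-1$ the field is therefore repulsive at every radius, including the core. For $a<-2$ it is attractive far away. In both cases the potential gradient decays as $1/(\rho\ln\rho)$, in place of the constant acceleration of the linearized solution \cite{1}. Its leading term, like that of the deficit angle, does not depend on $\eta$ or $\lambda$.

These monopoles owe their existence to $\sigma<0$, which makes the dilaton a phantom in the Einstein frame. Part (i) shows that this cannot be avoided in the range of couplings considered. We have proved existence and not given a closed form, and we make no claim about uniqueness or stability. The couplings $-2\le a\le-1$, and the largest allowed $\epsilon$ when $p<1$, are left open.

\section*{Acknowledgements}
The elimination of the torsion and the description of its autoparallels are due to Dereli and Tucker \cite{9}. The two radial coordinates, and the observation that a nonnegative potential makes $A$ decrease, are taken from \cite{8}. Bronnikov and Galiakhmetov \cite{10} used the torsion induced by a nonminimally coupled scalar to obtain regular wormholes and black universes. Shooting between two open sets is a standard method; see \cite{11} for its use with the flat-space gauge monopole.

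\end{document}
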